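# A short proof of the spectral sequence formula for eta forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhan expressed the remainder in the adiabatic limit formula for equivariant eta forms through a "spectral sequence" of Dirac operators. We compute this remainder by a homotopy argument at one fixed value of the adiabatic parameter. Starting from the known case of invertible vertical operators, where no remainder occurs, the proof needs one $L^2$ estimate and a count of dimensions. It also shows that their formula needs a further term when some nonzero eigenvalues decay faster than every power of the parameter. We give an example where this happens.

## 1. Introduction

Bismut and Cheeger [BC] computed the adiabatic limit of the eta invariant when the vertical Dirac operators are invertible. Dai [D] allowed the vertical kernels to form a bundle, and found a further term coming from the eigenvalues that tend to zero. For signature operators he described it by the Leray spectral sequence. Bunke and Ma [BM] extended this description to families, for flat bundles with duality.

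For equivariant families of Dirac operators, Liu [L1, L3, L4] proved the formula with a higher spectral flow as remainder. Liu and Zhan [LZ] then expressed the remainder by finite dimensional eta forms. This paper gives a short proof of their theorem.

Let $G$ be a compact Lie group. Let $W\to V\to S$ be equivariant fibrations of closed manifolds, with oriented fibers $X$ and $Y$ and with trivial action on $S$. Let $Z$ be the fiber of $W\to S$. Clifford modules $\mathcal E_X$ and $\mathcal E_Y$ give three families of Dirac operators:

- the family $\mathcal F_X$ over $V$, with operator $D_X$;
- the family $\mathcal F_Y$ over $S$, acting on $\mathcal E_Y\widehat\otimes\ker D_X$;
- the family $\mathcal F_Z$ over $S$, with operator $D_Z$ acting on $\mathcal E=\mathcal E_Y\widehat\otimes\mathcal E_X$.

The spectral sequence consists of bundles $\mathscr E_2\supset\mathscr E_3\supset\dots\supset\mathscr E_\infty$ over $S$, with connections $\nabla^r$ and endomorphisms $D_r$ such that $\ker D_r=\mathscr E_{r+1}$. We prove the following result, restated as Theorem 3.5.

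**Theorem 1.1.** *Under Assumption 3.1, which is the hypothesis of [LZ], we have for $g\in G$, modulo exact forms,*

$$
\begin{aligned}
\tilde\eta_g(\mathcal F_Z)={}&\tilde\eta_g(\mathcal F_Y)+\int_{Y^g}\widehat{\mathrm A}_g(\nabla^{TY})\,\mathrm{ch}_g(\mathcal E_Y/\mathcal S)\,\tilde\eta_g(\mathcal F_X)\\
&-\int_{Z^g}\widetilde{\widehat{\mathrm A}}_g(\nabla^{TZ},{}^0\nabla^{TZ})\,\mathrm{ch}_g(\mathcal E/\mathcal S)+\sum_{r\ge2}\tilde\eta_g(\mathscr E_r,\nabla^r,D_r)+\rho,
\end{aligned}\tag{1.1}
$$

*where $\rho$ is the finite dimensional term (3.5). If $\operatorname{rk}\mathscr E_\infty=\operatorname{rk}\ker D_Z$, then*

$$\rho=\widetilde{\mathrm{ch}}_g(\nabla^{\ker D_Z},\nabla^\infty).\tag{1.2}$$

**Remark 1.2.**

1. Together, (1.1) and (1.2) are [LZ, Theorem 3.8]. The equality of ranks is needed even to define (1.2). It is deduced from the other assumptions in [LZ, Lemma 3.6], but it does not follow from them. In Section 6 it fails on a 3-torus, and the formula of [LZ] is then off by $\pm\frac12$. Theorem 1.1 covers both situations.
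2. Terms of the wrong parity are read as zero. These are $\tilde\eta_g(\mathcal F_Y)$ when $\dim X$ is odd, as in [L4], and the forms $\widetilde{\mathrm{ch}}_g$ when $\dim Z$ is odd.
3. The two connections in (1.2) are printed in the opposite order in [LZ]. Applying $d$ to (1.1) forces the order used here.

The proof in [LZ] has two parts. The two integrals in (1.1) come from heat kernel estimates quoted from [L1]. The remainder comes from resolvent limits at every scale, uniform heat trace estimates adapted from [M1, M2], and a cancellation of divergent expansions.

For the two integrals we also quote earlier work, namely the case of invertible vertical operators (Theorem 4.1). That case has no small eigenvalues and no spectral sequence. The remainder is computed here in full, with no further heat kernel asymptotics. Modulo exact forms, an eta form is unchanged when its operator is deformed through invertible ones. Estimates in operator norm at a single large value of the parameter are therefore enough.

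Several ideas are borrowed. Adding the kernel bundle to reach the invertible case is the method of [L4], which credits earlier work including [FL]. Lemma 2.1 is a variant of comparison formulas in [MP, L4]. The estimate in Lemma 5.1 goes back to [BC, D]. Formal power series solutions were used to study adiabatic spectral sequences in [MM, D, BB, F]. What we add is the homotopy argument of Section 4, which turns these solutions into the remainder, and the example.

**Notation.** All bundles and maps are equivariant, and subbundles are graded. We write $\equiv$ for equality modulo exact forms. Chern–Simons forms satisfy $d\,\widetilde{\mathrm{ch}}_g(\nabla_0,\nabla_1)=\mathrm{ch}_g(\nabla_1)-\mathrm{ch}_g(\nabla_0)$, and likewise for $\widehat{\mathrm A}_g$. For connections on two isomorphic bundles, their class depends only on the homotopy class of the isomorphism.

The *compression* of $\nabla$ to a subbundle with orthogonal projection $P$ is $P\nabla P$. Norms are fiberwise $L^2$ norms or the corresponding operator norms. The constants in $\lesssim$ and $O(T^{-1})$ are independent of $T$ and of the point of $S$.

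## 2. Equivariant eta forms

Section 2.1 recalls eta forms and their variation. Section 2.2 treats the finite dimensional case and compares the two.

### 2.1. Bismut–Cheeger eta forms

A *family* $\mathcal F$ is a fibration with closed oriented fibers $Z$, together with a horizontal distribution, a vertical metric, and a self-adjoint Clifford module $\mathcal E$ with Clifford connection. The components of $Z$ may have different dimensions of the same parity, and dimension zero is allowed. In this section the base $M$ is compact and fixed by $g$, and $TZ^g$ is oriented.

Let $\mathscr E$ be the bundle of fiberwise smooth sections of $\mathcal E$, with its unitary connection $\nabla^{\mathscr E}$. Let $D$ be the Dirac operator and $B=D+\nabla^{\mathscr E}-c(\mathcal T)/4$ the Bismut superconnection. If $A=\sum A_{[j]}$ is decomposed by form degree, put $A_u=\sum u^{(1-j)/2}A_{[j]}$.

For even dimensional fibers, $\widetilde{\mathrm{Tr}}$ is the supertrace. For odd dimensional fibers we absorb the grading into the sign of the Clifford action, which changes no eta form. An "odd" operator is then any operator multiplied by Quillen's auxiliary odd variable, which we suppress, and $\widetilde{\mathrm{Tr}}=\mathrm{Tr}^{\mathrm{odd}}$. In that case the Chern and Chern–Simons forms of finite rank bundles on $M$ are read as zero.

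A *perturbation* is a smooth family $A=\sum A_{[j]}$ of odd total degree, with $A_{[0]}$ self-adjoint, of one of two kinds:

- $A$ is smoothing, and $\ker(D+A_{[0]})$ is a vector bundle;
- $A=A_{[0]}$ is bounded on every Sobolev space, and $D+A$ is invertible.

Choose a smooth function $\chi$ equal to $0$ near $u=0$ and to $1$ for large $u$. With the usual normalization $\psi$ of [LZ, §2.1], set

$$\tilde\eta_g(\mathcal F,A)=-\int_0^\infty\Big\{\psi\,\widetilde{\mathrm{Tr}}\big[g\exp\big(-(B_u+\chi(u)A_u+du\,\partial_u)^2\big)\big]\Big\}^{du}du .\tag{2.1}$$

The Bismut–Cheeger form is $\tilde\eta_g(\mathcal F)=\tilde\eta_g(\mathcal F,0)$. We use the standard facts that this integral converges and that

$$d\tilde\eta_g(\mathcal F,A)=\int_{Z^g}\widehat{\mathrm A}_g(\nabla^{TZ})\,\mathrm{ch}_g(\mathcal E/\mathcal S)-\mathrm{ch}_g(\nabla^{\ker}).\tag{2.2}$$

Here $\nabla^{\ker}$ is the compression of $\nabla^{\mathscr E}+A_{[1]}$ to $\ker(D+A_{[0]})$. See [BGV, §§9.3, 9.5, 10.5] and, for the equivariant case, [L1, L3]. For perturbations of the second kind, the integrand decays exponentially by Duhamel's formula.

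Let $(\mathcal F_t,A^t)$, $t\in[0,1]$, be a smooth path with fixed twisting curvature, whose kernels form a bundle over $M\times[0,1]$. Applying (2.2) on $M\times[0,1]$ and integrating in $t$ gives

$$\tilde\eta_g(\mathcal F_1,A^1)-\tilde\eta_g(\mathcal F_0,A^0)\equiv\int_{Z^g}\widetilde{\widehat{\mathrm A}}_g(\nabla_0^{TZ},\nabla_1^{TZ})\,\mathrm{ch}_g(\mathcal E/\mathcal S)-\widetilde{\mathrm{ch}}_g(\nabla_0^{\ker},\nabla_1^{\ker}).\tag{2.3}$$

For the same reason, the way in which $A$ is switched on in (2.1) does not matter modulo exact forms.

### 2.2. Finite dimensional eta forms

Let $(K,\nabla)$ be a Hermitian bundle of finite rank with a connection. Let $L$ be an odd self-adjoint endomorphism of locally constant rank. Define $\tilde\eta_g(K,\nabla,L)$ by (2.1), using the superconnection $\nabla+\sqrt u\,L$. It vanishes for $L=0$, and its differential is $\mathrm{ch}_g(\nabla)-\mathrm{ch}_g(\nabla^{\ker L})$ [BGV, §9.1]. As above, along a path of constant rank,

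$$\tilde\eta_g(K,\nabla_1,L_1)-\tilde\eta_g(K,\nabla_0,L_0)\equiv\widetilde{\mathrm{ch}}_g(\nabla_0,\nabla_1)-\widetilde{\mathrm{ch}}_g(\nabla_0^{\ker},\nabla_1^{\ker}).\tag{2.4}$$

Switching on part of $L$ with a cutoff again changes the form only by an exact form.

**Lemma 2.1.** *Suppose that $\ker D$ is a vector bundle. Let $K\supset\ker D$ be a $D$-invariant subbundle of finite rank, with projection $P$ and compressed connection $\nabla^K$. Let $L$ be an endomorphism of $K$ as above, and put $A=(L-D)P$. Then*

$$\tilde\eta_g(\mathcal F,A)-\tilde\eta_g(\mathcal F)\equiv\tilde\eta_g(K,\nabla^K,L)-\tilde\eta_g(K,\nabla^K,D).$$

*The same holds for a finite dimensional triple $(E,\nabla,D)$ in place of $\mathcal F$, with left side $\tilde\eta_g(E,\nabla,D+A)-\tilde\eta_g(E,\nabla,D)$.*

*Proof.* Define $R$ by
$$B+R=(\nabla^K+D|_K)\oplus(1-P)B(1-P).$$
Then $R$ is smoothing, $R_{[0]}=0$ and $PR_{[1]}P=0$. The kernels of $D$ and $D+A$ lie in $K$, so adding $tR$ changes neither these kernels nor their connections. By (2.3), the left side is congruent to $\tilde\eta_g(\mathcal F,R+A)-\tilde\eta_g(\mathcal F,R)$.

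Switch on $R$ for $u\in[1,2]$ and $A$ for $u\in[2,3]$. For $u\le2$ the two integrands agree. For $u\ge2$ both superconnections are block diagonal, with the same block on $K^\perp$. The blocks on $K$ give the right side. In finite dimensions, take $B=\nabla+D$. ∎

**Lemma 2.2.** *If an odd, self-adjoint, parallel involution $J$ exchanges the summands of a parallel splitting $K=K'\oplus K''$, then $\tilde\eta_g(K,\nabla,J)=0$.*

*Proof.* Let $R^K$ be the curvature of $\nabla$. The integrand is a normalized trace of $gJe^{-R^K-u}$, and this operator is off-diagonal. ∎

## 3. Functoriality of eta forms

Section 3.1 fixes the geometry, and Section 3.2 constructs the spectral sequence. Section 3.3 describes the small eigenvalues, and Section 3.4 states the main result.

### 3.1. Composition of fibrations

Let $T_Z^HW\subset T_X^HW$ be the lift of $T_Y^HV$, and let ${}^0\nabla^{TZ}=\pi_X^*\nabla^{TY}\oplus\nabla^{TX}$. For $T\ge1$, the metric $\pi_X^*g^{TY}\oplus T^{-2}g^{TX}$ determines a connection $\nabla^{TZ,T}$. Give $\mathcal E$ the corresponding Clifford connection with the same twisting connection as the tensor product connection. This defines a family $\mathcal F_{Z,T}$, with $\mathcal F_{Z,1}=\mathcal F_Z$ and with unitary connection $\nabla^{\mathscr E,T}$. We keep the $L^2$ product of $T=1$, since the volume forms differ only by locally constant factors.

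By [BGV, Theorem 10.19], the Dirac operator of $\mathcal F_{Z,T}$ is

$$\mathcal D_T=TD_X+D_H+T^{-1}C,\qquad D_H=\sum_k c(f_k)\nabla_{f_k}.\tag{3.1}$$

Here $(f_k)$ is an orthonormal frame of $TY$, $\nabla$ is the unitary connection on $\mathcal E_Y\widehat\otimes\mathscr E_X$, and $C$ has order zero. The operators $D_X$, $D_H$ and $C$ are odd and symmetric. For a smooth family $A$ of operators along $X$, the supercommutator

$$[D_H,1\widehat\otimes A]=\sum_k c(f_k)[\nabla_{f_k},1\widehat\otimes A]\tag{3.2}$$

again acts along $X$. It has order one if $A=D_X$, and it is bounded if $A$ is smoothing.

### 3.2. The bundles of the spectral sequence

Put $Q(s)=D_X+sD_H+s^2C$, so that $\mathcal D_T=TQ(1/T)$. Over each point of $S$, let $\mathscr E_r$ be the set of values $\phi(0)$ of those $\mathscr E$-valued polynomials $\phi(s)$ for which

$$Q\phi=s^rw+O(s^{r+1})\quad\text{for some }w.\tag{3.3}$$

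Let $p_r$ be the orthogonal projection onto $\mathscr E_r$, let $p_r^\perp=1-p_r$, and set $D_r\phi(0)=p_rw$. Written out coefficient by coefficient, these are the definitions of [LZ, §3.2].

**Assumption 3.1** ([LZ, Assumption 3.7]). In the setting of Section 3.1:

- $\ker D_X$ is a vector bundle over $V$;
- each $\mathscr E_r$, $r\ge2$, is a vector bundle over $S$;
- $\ker\mathcal D_T$ is a vector bundle over $S\times[1,\infty)$;
- $TX^g$ and $TY^g$ are oriented.

We assume this from now on. We have $\mathscr E_0=\mathscr E$ and $D_0=D_X$. The space $\mathscr E_1$ consists of the sections of $\mathcal E_Y\widehat\otimes\ker D_X$ along $Y$, and $D_1=p_1D_Hp_1$ is the Dirac operator of $\mathcal F_Y$.

Let $\nabla^1$ be the unitary connection of $\mathcal F_Y$, and let $\nabla^r$ be its compression to $\mathscr E_r$. Equivalently, $\nabla^r$ is the compression of ${}^0\nabla^{\mathscr E}=\lim_{T\to\infty}\nabla^{\mathscr E,T}$, which is how we read the connection $\nabla^0$ of [LZ].

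**Lemma 3.2.** *The operator $D_r$ is well defined and symmetric, and $\ker D_r=\mathscr E_{r+1}$. There are linear maps $\Phi_r(s):\mathscr E_r\to\mathscr E$, polynomial in $s$ and smooth over $S$, such that*

$$\Phi_r(0)=1,\qquad Q\Phi_r=s^rD_r+O(s^{r+1}).\tag{3.4}$$

*Proof.* Let $(\phi,w)$ and $(\phi',w')$ satisfy (3.3). The coefficient of $s^r$ in $\langle Q\phi,\phi'\rangle=\langle\phi,Q\phi'\rangle$ gives
$$\langle w,\phi'(0)\rangle=\langle\phi(0),w'\rangle .$$
So $p_rw$ depends only on $\phi(0)$, and $D_r$ is symmetric. Taking $w=0$ shows that $\mathscr E_{r+1}\subset\ker D_r$. The reverse inclusion follows from (3.4).

We construct $\Phi_r$ by induction, starting with $\Phi_0=1$. Suppose that $\Phi_0,\dots,\Phi_r$ are given. For $j\le r$, let $G_j$ be the inverse of $D_j$ on $\mathscr E_j\ominus\mathscr E_{j+1}$, extended by zero, so that $D_jG_j=p_j-p_{j+1}$. The operator $D_0$ is elliptic along $X$, $D_1$ is elliptic along $Y$, and the others act in finite dimensions. Their kernels are bundles, so each $G_j$ preserves smooth sections and is smooth over $S$.

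On $\mathscr E_{r+1}$ we have $Q\Phi_r=s^{r+1}w+O(s^{r+2})$ for a linear map $w$. Put
$$\Phi_{r+1}=\Phi_r-\sum_{j=0}^r s^{r+1-j}\,\Phi_jG_jw .$$
Then $Q\Phi_{r+1}=O(s^{r+1})$, and its coefficient of $s^{r+1}$ is $w-\sum_j(p_j-p_{j+1})w=p_{r+1}w=D_{r+1}$. ∎

Since $\mathscr E_2=\ker D_1$ has finite rank, there is $r_0\ge2$ such that $\mathscr E_r=\mathscr E_{r_0}=:\mathscr E_\infty$ for $r\ge r_0$. Put $\nabla^\infty=\nabla^{r_0}$ and decompose
$$\mathscr E_2=F_2\oplus\dots\oplus F_{r_0},\qquad F_r=\mathscr E_r\ominus\mathscr E_{r+1}\ \ (r<r_0),\qquad F_{r_0}=\mathscr E_\infty .$$
Then $D_r$ is invertible on $F_r$ for $r<r_0$, and $D_{r_0}=0$.

### 3.3. Small eigenvalues in the adiabatic limit

Let $\mathscr N_T$ be the sum of the eigenspaces of $\mathcal D_T$ with eigenvalues $|\lambda|\le T^{1-r_0}$. The next result is proved in Section 5.2.

**Theorem 3.3.** *For large $T$ there is a smooth, even, isometric bundle map $U:\mathscr E_2\to\mathscr E$ with $U=1+O(T^{-1})$ and the following properties. Each $U(F_r)$ is $\mathcal D_T$-invariant, $U(\mathscr E_\infty)=\mathscr N_T$, and*
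$$U^*\mathcal D_TU=T^{1-r}\big(D_r+O(T^{-1})\big)\quad\text{on }F_r .$$

Let $\nabla^{\mathscr N_T}$ and $\nabla^{\ker\mathcal D_T}$ be the compressions of $\nabla^{\mathscr E,T}$. For large $T$ set

$$\rho=\widetilde{\mathrm{ch}}_g(\nabla^{\ker D_Z},\nabla^{\ker\mathcal D_T})+\tilde\eta_g(\mathscr N_T,\nabla^{\mathscr N_T},\mathcal D_T)+\widetilde{\mathrm{ch}}_g(\nabla^{\mathscr N_T},\nabla^\infty).\tag{3.5}$$

The first term uses the kernel bundle over $S\times[1,T]$. The last identifies $\mathscr E_\infty$ with $\mathscr N_T$ by $U$, which is homotopic to the orthogonal projection.

**Corollary 3.4.** *If $\operatorname{rk}\mathscr E_\infty=\operatorname{rk}\ker D_Z$, then $\ker\mathcal D_T$ extends to a continuous bundle over $S\times[1,\infty]$, equal to $\mathscr E_\infty$ at $T=\infty$. For the resulting isomorphism $\ker D_Z\simeq\mathscr E_\infty$, formula (1.2) holds modulo exact forms.*

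*Proof.* For large $T$, the inclusion $\ker\mathcal D_T\subset\mathscr N_T$ is an equality because the ranks agree. The projection onto $\mathscr N_T$ tends to $p_{r_0}$ by Theorem 3.3. The middle term of (3.5) vanishes, and the other two concatenate. ∎

### 3.4. The main result

**Theorem 3.5.** *Under Assumption 3.1, formula (1.1) holds modulo exact forms, with $\rho$ given by (3.5) for any sufficiently large $T$.*

Together with Corollary 3.4, this is Theorem 1.1. By (2.3), a different choice of $T_Z^HW$ in $\mathcal F_Z$ changes both sides of (1.1) by the same amount.

## 4. The proof of Theorem 3.5

In Section 4.1 we arrange for $\ker D_X$ to carry an involution. Section 4.2 states two intermediate results, and Section 4.3 deduces the theorem.

### 4.1. Doubling the kernel

Define an auxiliary family $\mathcal F'$ over $V$ as follows.

If $\dim X$ is odd, let $\mathcal F'$ be a second copy of $\mathcal F_X$.

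If $\dim X$ is even, let $\mathcal F'$ have one-point fibers, and let its bundle be $\ker D_X$ with the compressed connection and the opposite grading. For this family $Z=Y$ and $\mathcal D_T=D_1$, so Assumption 3.1 holds. Every term on the right of (1.1) except the first vanishes, and the formula is a tautology.

All terms of (1.1) are additive under disjoint union. In both cases it therefore suffices to prove (1.1) for $\mathcal F_X\sqcup\mathcal F'$, which we now rename $\mathcal F_X$. For this family $\tilde\eta_g(\mathcal F_Y)=0$: the two halves cancel if $\dim X$ is even, and the term is absent otherwise.

The bundle $\ker D_X$ now consists of two copies of one bundle with connection. Let $J$ exchange them and vanish on $(\ker D_X)^\perp$. Then $J$ is odd, self-adjoint and smoothing, and $D_X+J$ is invertible. Lemmas 2.1 and 2.2, applied over $V^g$, give

$$\tilde\eta_g(\mathcal F_X,J)\equiv\tilde\eta_g(\mathcal F_X).\tag{4.1}$$

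Put $\mathcal J=1\widehat\otimes J$, so that $\mathcal J^2=p_1$. Since $J$ is odd and parallel on $\ker D_X$, the operator $\mathcal J$ anticommutes with $D_1$ and is parallel for $\nabla^1$. Hence it commutes with $p_2$, and Lemma 2.2 gives

$$\tilde\eta_g(\mathscr E_2,\nabla^2,\mathcal J)=0.\tag{4.2}$$

### 4.2. Intermediate results

The first result is the family version of the theorem of [BC], and it is the only adiabatic limit theorem we quote. It is proved in [L3] (see Theorems 0.2 and 0.3 there) and formulated for Clifford modules in [L2, §1.4].

**Theorem 4.1** (Liu). *Let $J$ be an odd, self-adjoint, equivariant family of smoothing operators along $X$ such that $D_X+J$ is invertible. For large $T$, the operator $\mathcal D_T+1\widehat\otimes TJ$ is invertible, and*
$$
\begin{aligned}
\tilde\eta_g(\mathcal F_{Z,T},1\widehat\otimes TJ)\equiv{}&\int_{Y^g}\widehat{\mathrm A}_g(\nabla^{TY})\,\mathrm{ch}_g(\mathcal E_Y/\mathcal S)\,\tilde\eta_g(\mathcal F_X,J)\\
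&-\int_{Z^g}\widetilde{\widehat{\mathrm A}}_g(\nabla^{TZ,T},{}^0\nabla^{TZ})\,\mathrm{ch}_g(\mathcal E/\mathcal S).
\end{aligned}
$$

The second result deforms $T\mathcal J$ to an operator of finite rank. It is proved in Section 5.3.

**Theorem 4.2.** *Put $A^t=tT\mathcal J+(1-t)\mathcal Jp_2$. For large $T$, uniformly in $t\in[0,1]$,*
$$\|\phi\|\lesssim\|(\mathcal D_T+A^t)\phi\| .$$

### 4.3. Computation of the remainder

Fix a large $T$, and let $U$ be as in Theorem 3.3. Put
$$K=U(\mathscr E_2),\qquad\nabla'=U^*\nabla^{\mathscr E,T}U,\qquad A=U\mathcal JU^*-\mathcal D_TUU^* .$$

*Step 1: reduction to finite dimensions.* By Theorem 3.3, $A=\mathcal Jp_2+O(T^{-1})$. By Theorem 4.2, the perturbed Dirac operator therefore stays invertible along the segments from $T\mathcal J$ to $\mathcal Jp_2$ and from $\mathcal Jp_2$ to $A$. So (2.3) gives $\tilde\eta_g(\mathcal F_{Z,T},T\mathcal J)\equiv\tilde\eta_g(\mathcal F_{Z,T},A)$.

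The bundle $K$ is $\mathcal D_T$-invariant and contains $\ker\mathcal D_T$. Lemma 2.1, transported to $\mathscr E_2$ by $U$, yields

$$\tilde\eta_g(\mathcal F_{Z,T})-\tilde\eta_g(\mathcal F_{Z,T},T\mathcal J)\equiv\tilde\eta_g(\mathscr E_2,\nabla',U^*\mathcal D_TU)-\tilde\eta_g(\mathscr E_2,\nabla',\mathcal J).\tag{4.3}$$

*Step 2: changing the endomorphism.* Let $L=\bigoplus_r D_r|_{F_r}$, so that $\ker L=\mathscr E_\infty$. For $r<r_0$, the block $T^{1-r}(D_r+O(T^{-1}))$ of $U^*\mathcal D_TU$ is joined to $D_r|_{F_r}$ through invertible endomorphisms: remove the error linearly, then rescale. By (2.4), this changes the eta form only by an exact form. Lemma 2.1, with the subbundle $\mathscr E_\infty$, splits off the remaining block:

$$\tilde\eta_g(\mathscr E_2,\nabla',U^*\mathcal D_TU)\equiv\tilde\eta_g(\mathscr E_2,\nabla',L)+\tilde\eta_g(\mathscr N_T,\nabla^{\mathscr N_T},\mathcal D_T).\tag{4.4}$$

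*Step 3: changing the connection.* Apply (2.4) to the segment from $\nabla^2$ to $\nabla'$, once with $L$ and once with $\mathcal J$. The term $\widetilde{\mathrm{ch}}_g(\nabla^2,\nabla')$ cancels in the difference. By (4.2),

$$\tilde\eta_g(\mathscr E_2,\nabla',L)-\tilde\eta_g(\mathscr E_2,\nabla',\mathcal J)\equiv\tilde\eta_g(\mathscr E_2,\nabla^2,L)+\widetilde{\mathrm{ch}}_g(\nabla^{\mathscr N_T},\nabla^\infty).\tag{4.5}$$

*Step 4: separating the pages.* Lemma 2.1, for the triple $(\mathscr E_r,\nabla^r,D_r)$ and the subbundle $\mathscr E_{r+1}$, gives
$$\tilde\eta_g(\mathscr E_r,\nabla^r,L)\equiv\tilde\eta_g(\mathscr E_r,\nabla^r,D_r)+\tilde\eta_g(\mathscr E_{r+1},\nabla^{r+1},L).$$
Summing over $r$, we get

$$\tilde\eta_g(\mathscr E_2,\nabla^2,L)\equiv\sum_{r\ge2}\tilde\eta_g(\mathscr E_r,\nabla^r,D_r).\tag{4.6}$$

*Step 5: returning to $T=1$.* By (2.3) on the interval $[1,T]$,
$$\tilde\eta_g(\mathcal F_Z)\equiv\tilde\eta_g(\mathcal F_{Z,T})-\int_{Z^g}\widetilde{\widehat{\mathrm A}}_g(\nabla^{TZ},\nabla^{TZ,T})\,\mathrm{ch}_g(\mathcal E/\mathcal S)+\widetilde{\mathrm{ch}}_g(\nabla^{\ker D_Z},\nabla^{\ker\mathcal D_T}).$$
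Substitute (4.3)–(4.6), and evaluate $\tilde\eta_g(\mathcal F_{Z,T},T\mathcal J)$ by Theorem 4.1 and (4.1). The two forms $\widetilde{\widehat{\mathrm A}}_g$ concatenate, and the three terms of (3.5) appear. Since $\tilde\eta_g(\mathcal F_Y)=0$, the result is (1.1). ∎

## 5. The proofs of Theorems 3.3 and 4.2

Both theorems follow from the estimate in Section 5.1. Sections 5.1 and 5.2 do not use the doubling.

### 5.1. An a priori estimate

**Lemma 5.1.** *For $T\ge1$ and $\phi\in\mathscr E$,*

$$\|p_1^\perp\phi\|+\|p_1\mathcal D_T\phi-D_1p_1\phi\|\lesssim T^{-1}\big(\|\mathcal D_T\phi\|+\|\phi\|\big),\tag{5.1}$$

$$\|p_2^\perp\phi\|\lesssim\|\mathcal D_T\phi\|+T^{-1}\|\phi\|.\tag{5.2}$$

*Proof.* By (3.2), the symmetric operator $R=D_XD_H+D_HD_X$ acts along $X$ and has order one. Since $D_X$ is elliptic along $X$ and its kernel is a bundle over the compact manifold $V$,
$$\|p_1^\perp\phi\|+\|Rp_1^\perp\phi\|\lesssim\|D_X\phi\| .$$
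As $p_1Rp_1=0$, we have $\langle R\phi,\phi\rangle=\langle Rp_1^\perp\phi,\phi\rangle+\langle p_1\phi,Rp_1^\perp\phi\rangle$. Hence $|\langle R\phi,\phi\rangle|\le c\|D_X\phi\|\|\phi\|$ for some constant $c$. Expanding the square gives
$$T^2\|D_X\phi\|^2\le\|(TD_X+D_H)\phi\|^2+cT\|D_X\phi\|\|\phi\| .$$
Thus $T\|D_X\phi\|\lesssim\|\mathcal D_T\phi\|+\|\phi\|$, which bounds the first term of (5.1). For the second term, write
$$p_1\mathcal D_T\phi-D_1p_1\phi=[p_1,D_H]\,p_1^\perp\phi+T^{-1}p_1C\phi,$$
and note that $[p_1,D_H]$ is bounded by (3.2).

Finally, $D_1$ is elliptic and its kernel $\mathscr E_2$ is a bundle, so $\|(p_1-p_2)\phi\|\lesssim\|D_1p_1\phi\|$. Together with (5.1), this proves (5.2). ∎

### 5.2. Proof of Theorem 3.3

Choose $a\ge2$ such that, for $2\le r<r_0$, the spectrum of $|D_r|$ on $F_r$ lies in $[2/a,a/2]$ over all of $S$. Put
$$I_r=\{\lambda: a^{-1}\le T^{r-1}|\lambda|\le a\}\quad(2\le r<r_0),\qquad I_{r_0}=\{\lambda:T^{r_0-1}|\lambda|\le1\}.$$
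These compact sets are disjoint for $T>a^2$. Let $P_r$ be the spectral projection of $\mathcal D_T$ for $I_r$. It is even because $I_r=-I_r$.

*Lower bound for the rank.* Write $\Phi_r=\Phi_r(1/T)$. By (3.4), on $F_r$,

$$\Phi_r=1+O(T^{-1}),\qquad T^{r-1}\mathcal D_T\Phi_r=D_r+O(T^{-1}).\tag{5.3}$$

Let $e\in F_r$ be a unit vector with $D_re=\mu e$. Then $(T^{r-1}\mathcal D_T-\mu)\Phi_re=O(T^{-1})$. The distance from $\mu$ to the complement of $T^{r-1}I_r$ is at least $1/a$, so the spectral theorem gives $(1-P_r)\Phi_re=O(T^{-1})$. Therefore

$$P_r|_{F_r}=1+O(T^{-1}),\tag{5.4}$$

and $\operatorname{rk}P_r\ge\operatorname{rk}F_r$ for large $T$.

*Upper bound for the rank.* By (5.2), there is $\varepsilon>0$ such that, for large $T$, every $\phi$ in the spectral subspace of $[-\varepsilon,\varepsilon]$ satisfies $\|p_2^\perp\phi\|\le\frac12\|\phi\|$. So $p_2$ is injective on this subspace, whose dimension is thus at most $\operatorname{rk}\mathscr E_2=\sum_r\operatorname{rk}F_r$.

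For large $T$, all the $I_r$ lie in $(-\varepsilon,\varepsilon)$. The two bounds then show that $P_r:F_r\to\operatorname{im}P_r$ is bijective, and that $\mathcal D_T$ has no other spectrum in $[-\varepsilon,\varepsilon]$. In particular $P_r$ is an integral of the resolvent over a contour independent of the point of $S$, so it is smooth.

On $F_r$, let $U$ be the unitary part of this bijection. The images for different $r$ are orthogonal, so $U$ is an isometry. By (5.4), $U=1+O(T^{-1})$. On $F_r$ we have $U=P_r(\Phi_r+O(T^{-1}))$, and $\|T^{r-1}\mathcal D_TP_r\|\le a$. Hence, by (5.3) and (5.4),
$$T^{r-1}\mathcal D_TU=P_rD_r+O(T^{-1})=UD_r+O(T^{-1}).$$
Applying $U^*$ completes the proof. ∎

### 5.3. Proof of Theorem 4.2

Write $A=A^t$. This operator is self-adjoint, and
$$A=p_1Ap_1,\qquad AD_1+D_1A=0\ \text{ on }\mathscr E_1,\qquad\|p_2\phi\|\le\|A\phi\| .$$
The inequality holds because $p_2A=(tT+1-t)\mathcal Jp_2$.

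Put $n^2=\|\mathcal D_T\phi\|^2+\|A\phi\|^2$. By (5.2), $\|\phi\|\lesssim n+T^{-1}\|\phi\|$, so $\|\phi\|\lesssim n$ for large $T$. The anticommutation gives $\operatorname{Re}\langle D_1p_1\phi,A\phi\rangle=0$. By (5.1),
$$|\operatorname{Re}\langle\mathcal D_T\phi,A\phi\rangle|=|\operatorname{Re}\langle p_1\mathcal D_T\phi-D_1p_1\phi,A\phi\rangle|\lesssim T^{-1}n^2 .$$
Therefore $\|(\mathcal D_T+A)\phi\|^2=(1+O(T^{-1}))\,n^2\gtrsim\|\phi\|^2$. ∎

The proof of Theorem 1.1 is now complete.

## 6. An eigenvalue that the spectral sequence misses

We show that Assumption 3.1 does not imply $\operatorname{rk}\mathscr E_\infty=\operatorname{rk}\ker D_Z$, and that the middle term of (3.5) cannot be dropped.

Let $S$ be a point and $G$ trivial. Let $Y=\mathbb R/\mathbb Z$, let $X$ be a flat 2-torus, and let $W=Y\times X$. Put
$$h=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad k=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad j=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
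Choose a smooth function $a\ge0$ on $Y$, vanishing near $0$, with $a(1-y)=a(y)$ and $0<\int a<\pi/2$.

Let $\Lambda$ multiply the off-diagonal entries of a matrix by $i$. Let $E\to Y$ be the Hermitian bundle whose sections are the maps $\phi:\mathbb R\to\mathfrak{sl}_2(\mathbb C)$ with $\phi(y+1)=\Lambda\phi(y)$. Transposition $\tau$ splits it as $E_+\oplus E_-$, and the unitary connection $\nabla_y=\partial_y-a\operatorname{ad}j$ preserves the splitting.

The self-adjoint map $-i\tau\operatorname{ad}h$ exchanges $E_+$ and $E_-$. Write it as $N+N^*$ with $N:E_+\to E_-$. Then $N^2=0$ and $N$ has constant rank. Write $N=A_1+iA_2$ with $A_1,A_2$ skew-adjoint, and use these as the connection coefficients of $E$ along $X$. With $\bar\partial=\partial_{x_1}+i\partial_{x_2}$, the twisted Dirac operator acts on $E\oplus E$ by
$$\mathcal D_T=\begin{pmatrix}i\nabla_y&T(\bar\partial+N)^*\\T(\bar\partial+N)&-i\nabla_y\end{pmatrix}.$$

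It splits into three parts.

1. On the nonzero Fourier modes along $X$, the operator $D_X$ is invertible because $N$ is nilpotent. They contribute nothing to $\mathscr E_\infty$. By (5.1), they contribute nothing to $\ker\mathcal D_T$ for large $T$.
2. On the constant modes in $E_-\oplus E_+$, we have $D_X=0$. They contribute the same space to $\mathscr E_\infty$ and to every $\ker\mathcal D_T$.
3. On the constant modes in $E_+\oplus E_-=E$, we have $\mathcal D_T=i\tau\big(\partial_y-\operatorname{ad}(Th+aj)\big)$. They contribute $\mathbb Ch$ to $\mathscr E_2$.

**Proposition 6.1.** *The section $h$ lies in $\mathscr E_\infty$, but $\mathcal D_T$ is injective on the third part for every $T>0$.*

*Proof.* For $\phi=xh+vk+wj$, the equation $Q(s)\phi=0$ reads
$$x'=2av,\qquad 2w=s(v'+2ax),\qquad 2v=sw' .$$
Solve it on $[0,1]$ recursively, in formal power series in $s$, with $x(0)=1$. The constant term of $\phi$ is $h$. All coefficients of $v$ and $w$ are supported in $\operatorname{supp}a$. The quantity $x^2+v^2-w^2$ is independent of $y$, so $x(1)=1$. Thus $\phi=h$ near both endpoints, and $\phi$ defines a formal section of $E$. Hence $h\in\mathscr E_r$ for every $r$.

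An actual solution has the form $\phi=M\phi(0)M^{-1}$, where $M'=(Th+aj)M$ and $M(0)=1$. Write $M(1)=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$. The first column of $M$ is a positive multiple of $(\cos\theta,-\sin\theta)$, where
$$\theta'=a-T\sin2\theta,\qquad\theta(0)=0 .$$
By comparison, $0\le\theta\le\int a<\pi/2$. Then $\theta'\ge a-2T\theta$ gives $\theta(1)>0$, so $\gamma\ne0$. The symmetry of $a$ gives $M(1)^{\mathsf t}=hM(1)h$, so $\beta=-\gamma\neq0$.

Write $\phi(0)=\left(\begin{smallmatrix}\xi&p\\q&-\xi\end{smallmatrix}\right)$. The boundary condition is $M(1)\phi(0)=(\Lambda\phi(0))M(1)$. Its diagonal entries give $\beta q=i\gamma p$ and $\gamma p=i\beta q$, so $p=q=0$. Its upper right entry then gives $\xi=0$. ∎

Shrink $g^{TX}$ by a fixed factor, so that part 1 has no kernel for any $T\ge1$. Then Assumption 3.1 holds, and $\dim\mathscr E_\infty=\dim\ker D_Z+1$. By Theorem 3.3, $\mathcal D_T$ has exactly one nonzero eigenvalue $\lambda_T$ on $\mathscr N_T$. It decays faster than every power of $T^{-1}$, since $r_0$ can be taken arbitrarily large. Thus $\rho=\frac12\operatorname{sgn}\lambda_T$, whereas every Chern–Simons form on a point is zero.

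The step of [LZ] that fails here is in the proof of their Corollary 5.3. There the exponent $n$ tends to infinity at fixed $T$, but the estimate for each $n$ holds only for $T$ beyond a threshold depending on $n$.

## References

Numbering in [L2], [L3] and [LZ] refers to the arXiv versions.

- **[BB]** A. Berthomieu, J.-M. Bismut, Quillen metrics and higher analytic torsion forms, *J. Reine Angew. Math.* 457 (1994), 85–184.
- **[BC]** J.-M. Bismut, J. Cheeger, η-invariants and their adiabatic limits, *J. Amer. Math. Soc.* 2 (1989), 33–70.
- **[BGV]** N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.
- **[BM]** U. Bunke, X. Ma, Index and secondary index theory for flat bundles with duality, in *Aspects of Boundary Problems in Analysis and Geometry*, 2004, 265–341.
- **[D]** X. Dai, Adiabatic limits, nonmultiplicativity of signature, and Leray spectral sequence, *J. Amer. Math. Soc.* 4 (1991), 265–321.
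- **[F]** R. Forman, Spectral sequences and adiabatic limits, *Comm. Math. Phys.* 168 (1995), 57–116.
- **[FL]** D. Freed, J. Lott, An index theorem in differential K-theory, *Geom. Topol.* 14 (2010), 903–966.
- **[L1]** B. Liu, Functoriality of equivariant eta forms, *J. Noncommut. Geom.* 11 (2017), 225–307.
- **[L2]** B. Liu, Real embedding and equivariant eta forms, *Math. Z.* 292 (2019), 849–878; arXiv:1706.07121.
- **[L3]** B. Liu, Equivariant eta forms and equivariant differential K-theory, *Sci. China Math.* 64 (2021), 2159–2206; arXiv:1610.02311.
- **[L4]** B. Liu, Bismut–Cheeger eta form and higher spectral flow, *Int. Math. Res. Not.*, doi:10.1093/imrn/rnac157; arXiv:2105.01926.
- **[LZ]** B. Liu, M. Zhan, Eta form and spectral sequence for the composition of fibrations, arXiv:2305.19637.
- **[M1]** X. Ma, Formes de torsion analytique et familles de submersions II, *Asian J. Math.* 4 (2000), 633–668.
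- **[M2]** X. Ma, Functoriality of real analytic torsion forms, *Israel J. Math.* 131 (2002), 1–50.
- **[MM]** R. Mazzeo, R. Melrose, The adiabatic limit, Hodge cohomology and Leray's spectral sequence for a fibration, *J. Differential Geom.* 31 (1990), 185–213.
- **[MP]** R. Melrose, P. Piazza, Families of Dirac operators, boundaries and the b-calculus, *J. Differential Geom.* 46 (1997), 99–180.
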